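\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\nug}{\widehat{\nu}}
\newcommand{\sig}{\widehat{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
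\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Two weight factorization in Bergman spaces]{Two weight factorization in Bergman spaces\\ and small Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pairs of radial doubling weights $\om,\nu$ for which the set of products $A^p_\om\cdot A^q_\nu$ is a weighted Bergman space are characterized for all $0<p,q<\infty$. For these pairs, which include all pairs of two-sided doubling weights, each function of the resulting space is a single product. This extends Horowitz's factorization theorem to two different weights, is new already for the standard weights, and yields a two weight Nehari theorem. The main tool is a substitute for outer functions: if $\phi_1$ and $\phi_2$ are subharmonic with bounded and mutually comparable invariant Laplacians, then every analytic $f$ with $|f|\le e^{\phi_1+\phi_2}$ factors as $f_1f_2$ with $|f_j|\le Ce^{\phi_j}$. Factorization theorems for mixed norm spaces, non-radial weights and general lattices follow as well.
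\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\Hol(\D)$ for the analytic functions in the unit disc $\D$, $dA$ for the normalized area measure, and $M_p(r,f)$ for the $L^p$-mean of $f$ on the circle $|z|=r$. By a radial weight we mean a non-negative $\om\in L^1([0,1))$, extended by $\om(z)=\om(|z|)$, whose tail $\omg(r)=\int_r^1\om(t)\,dt$ is positive for all $r<1$. For $0<p<\infty$ we put $L^p_\om=L^p(\om\,dA)$ and $A^p_\om=L^p_\om\cap\Hol(\D)$, and we write $A^p_\alpha$ when $\om(r)=(1-r^2)^\alpha$, $\alpha>-1$. The class $\DD$ consists of the radial weights with $\omg(r)\le C\omg(\frac{1+r}2)$ on $[0,1)$. Its subclass $\DDD$ is singled out by the further requirement that $\omg(r)\ge2\omg(1-\frac{1-r}K)$ for some $K>1$. The role of these classes is explained in \cite{Pel,PRAdv}.

A symbol $b\in L^1(\D)$ induces the Hankel form
$$
H_b(g,h)=\int_\D g(z)h(z)\overline{b(z)}\,dA(z),\quad g,h\in H^\infty.
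$$
Pel\'aez and R\"atty\"a \cite{PRHankel} described the measurable symbols for which the associated small Hankel operator is bounded on $A^p_\om$, where $\om\in\DDD$ and $1<p<\infty$. The hard part of their proof consists in writing a Bergman kernel as a product of two functions with the right norms. This is typical, since $H_b$ sees $g$ and $h$ only through $gh$. Behind the boundedness of Hankel forms therefore lies the problem of identifying the set
$$
A^p_\om\cdot A^q_\nu=\{gh:g\in A^p_\om,\ h\in A^q_\nu\}.
$$
From now on $\frac1s=\frac1p+\frac1q$. The weak product $A^p_\om\odot A^q_\nu$ is the larger set of all sums $\sum_jg_jh_j$ with $\sum_j(\|g_j\|_{A^p_\om}\|h_j\|_{A^q_\nu})^{\min\{1,s\}}<\infty$.

Horowitz \cite{Hor} proved in 1977 that $A^p_\alpha\cdot A^q_\alpha=A^s_\alpha$. His theorem was carried over to other weights in \cite{HS,PRMem}, and to every $\om\in\DD$ by Korhonen and R\"atty\"a \cite[Theorem~5]{KR}, who used ideas of Luecking \cite{Lue}. In all of these results the two factors carry the same weight. For different weights the available results concern weak products, in the tradition of Coifman, Rochberg and Weiss \cite{CRW}. They are due to Pau and Zhao \cite{PZ} for the standard weights and to Duan, R\"atty\"a, Wang and Wu \cite{DRWW} for the class $\DDD$; see \cite{LW,Orl} for recent work on Besov and Bergman--Orlicz spaces. The authors of \cite{DRWW} point out that a strong version of their theorem is available when the weights coincide. We know of no such version for different weights, even standard ones. The obstacle is visible for a zero-free $f$. In that case Horowitz's factors are just $f^{s/p}$ and $f^{s/q}$, and taking powers cannot change the weight.

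The first result of this paper solves the problem in the class $\DD$. Given $\om$, $\nu$, $p$ and $q$, let $\sigma$ be the radial weight determined by
\begin{equation}\label{eq:sigma}
\sig=\omg^{\,s/p}\,\nug^{\,s/q}.
\end{equation}

\begin{theorem}\label{th:bergman}
Let $0<p,q<\infty$ and $\om,\nu\in\DD$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $A^p_\om\cdot A^q_\nu=A^s_\sigma$, and
$$
\|f\|_{A^s_\sigma}\asymp\inf\left\{\|g\|_{A^p_\om}\|h\|_{A^q_\nu}:f=gh\right\},\quad f\in A^s_\sigma;
$$
\item[\rm(ii)] $A^p_\om\cdot A^q_\nu\subset A^{p_0}_\varrho\subset A^p_\om\odot A^q_\nu$ for some $0<p_0<\infty$ and some radial weight $\varrho$;
\item[\rm(iii)] $A^p_\om\cdot A^q_\nu\subset A^s_\sigma$;
\item[\rm(iv)] There exists $L\ge1$ such that
\begin{equation}\label{eq:comparable}
\frac{\omg(r)}{\omg(t)}\le L\left(\frac{\nug(r)}{\nug(t)}\right)^L
\quad\text{and}\quad
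\frac{\nug(r)}{\nug(t)}\le L\left(\frac{\omg(r)}{\omg(t)}\right)^L,\quad 0\le r\le t<1.
\end{equation}
\end{itemize}
\end{theorem}

Thus, whenever the weak product is a Bergman space, a single product suffices. Condition \eqref{eq:comparable} is trivial for $\om=\nu$. It holds for all $\om,\nu\in\DDD$, because both quotients then lie, up to constants, between two positive powers of $\frac{1-r}{1-t}$. In particular,
$$
A^p_\alpha\cdot A^q_\beta=A^s_\gamma,\qquad \frac\gamma s=\frac\alpha p+\frac\beta q,\qquad \alpha,\beta>-1.
$$
The condition also holds for any two of the weights $(1-r)^{-1}(\log\frac e{1-r})^{-\alpha}$, $\alpha>1$, but it fails when one of them is paired with a standard weight.

Two consequences of (i) are immediate, and neither follows formally from a weak factorization. The zero sequences of $A^s_\sigma$ are exactly the unions of a zero sequence of $A^p_\om$ and one of $A^q_\nu$. Moreover, for any measure $\mu$ and any $t>0$, however small, the inequality $\|gh\|_{L^t(\mu)}\lesssim\|g\|_{A^p_\om}\|h\|_{A^q_\nu}$ is equivalent to the Carleson embedding $A^s_\sigma\subset L^t(\mu)$. For Hankel forms we obtain a two weight Nehari theorem. For $\om,\nu\in\DDD$ it should be compared with \cite{DRWW,PRHankel}, and for $\om=\nu$ it follows from \cite{KR}.

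\begin{corollary}\label{cor:hankel}
Let $0<p,q<\infty$ and $b\in L^1(\D)$, and let $\om,\nu\in\DD$ satisfy \eqref{eq:comparable}. Then the norm of $H_b$ on $A^p_\om\times A^q_\nu$ is comparable to the norm of the functional $f\mapsto\int_\D f\overline b\,dA$ on $(H^\infty,\|\cdot\|_{A^s_\sigma})$. If $s\ge1$, then $H_b$ is bounded if and only if $H_b=H_{\beta\sigma}$ for some $\beta\in L^{s'}_\sigma$, and $\|H_b\|\asymp\inf\|\beta\|_{L^{s'}_\sigma}$.
\end{corollary}

In Hardy spaces such factorizations are easy, because outer functions have prescribed boundary modulus. The next theorem is a replacement for this device, and it is the core of the paper. It involves no radial symmetry and no integral norm.

\begin{theorem}\label{th:pointwise}
Let $M,L\ge1$, and let $\phi_1,\phi_2\in C^2(\D)$ be real functions such that
\begin{equation}\label{eq:curv}
0\le(1-|z|^2)^2\Delta\phi_j(z)\le M,\quad j=1,2,\qquad\text{and}\qquad
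\frac1L\Delta\phi_1\le\Delta\phi_2\le L\Delta\phi_1.
\end{equation}
Then each $f\in\Hol(\D)$ with $|f|\le e^{\phi_1+\phi_2}$ can be written as $f=f_1f_2$, where $f_j\in\Hol(\D)$ and
$$
|f_j|\le C(M,L)\,e^{\phi_j},\quad j=1,2.
$$
\end{theorem}

The comparability of the Laplacians cannot be omitted, even for $f\equiv1$; see Proposition~\ref{pr:example}. The hypothesis is satisfied when both invariant Laplacians are bounded above and below, which is the setting familiar from interpolation and sampling \cite{BOC}.

Theorem~\ref{th:pointwise} reduces analytic factorization to the factorization of measurable functions, for which there is a general theory going back to Lozanovskii \cite{Loz}. Let $X$ be a quasi-normed lattice of measurable functions on $\D$, and put $X_A=X\cap\Hol(\D)$. We call $X$ regular if, for some $\beta>-1$ and $\e,\gamma>0$, the operator
\begin{equation}\label{eq:T}
TF(z)=\left(\int_\D\left(\frac{1-|\z|^2}{1-|z|^2}\right)^{\e}\frac{(1-|\z|^2)^\beta}{|1-\overline\z z|^{2+\beta}}|F(\z)|^\gamma\,dA(\z)\right)^{1/\gamma}
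\end{equation}
is bounded on $X$. The product $X\cdot Y$ is equipped with $\inf\{\|F\|_X\|G\|_Y:H=FG\}$.

\begin{theorem}\label{th:lattice}
If $X$ and $Y$ are regular, then $(X\cdot Y)_A=X_A\cdot Y_A$, and each $f\in(X\cdot Y)_A$ has a factorization $f=gh$ with $g\in X_A$, $h\in Y_A$ and $\|g\|_X\|h\|_Y\lesssim\|f\|_{X\cdot Y}$.
\end{theorem}

This applies to pairs of non-radial weights and to the whole scale of mixed norm spaces; see Corollary~\ref{cor:examples}. For example, if $-1<\beta<\alpha$, then $A^p_\alpha$ consists exactly of the products $gh$ with $g\in A^p_\beta$ and $|h(z)|\lesssim(1-|z|)^{-(\alpha-\beta)/p}$. For tent spaces, factorizations in which one factor lies in a Hardy space were found by Cohn and Verbitsky \cite{CV}.

The proof of Theorem~\ref{th:pointwise} has three steps. First, $\log|f|$ is split into two subharmonic functions whose majorants differ slightly from $\frac12(\phi_1+\phi_2)$. This rests on a weighted $L^1$-inequality for the Laplacian and on the Hahn--Banach theorem. Second, the splitting is repeated along a random walk until the majorants $\phi_1$ and $\phi_2$ are reached. Third, the resulting fractional zeros are rounded to whole ones by a greedy algorithm on the dyadic tree. The idea of distributing the zeros between the factors is Horowitz's, although he does it at random. Duality has long been used in problems on subharmonic minorants, see \cite{Kha}. The rounding is in the spirit of Beck and Fiala \cite{BF} and of Yulmukhametov's splitting of entire functions \cite{Yul}.

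Section~\ref{s2} contains the integral estimate on which the first and the third step depend. Theorems~\ref{th:bergman} and~\ref{th:pointwise} and Corollary~\ref{cor:hankel} are proved in Section~\ref{s3}. Section~\ref{s4} deals with lattices and with the example mentioned above.

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of the functions and points under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$. Such constants are absolute in Section~\ref{s2}. In statements about weighted spaces they may depend on the weights and the exponents.

\section{An integral estimate for almost superharmonic functions}\label{s2}

It is convenient to work in the upper half-plane $\HH$. We write $z=x+iy$, $\eta=\Im\z$ and $dm=dx\,dy$, and we denote by $\av F(\z)$ the mean of $F$ over the disc $D(\z,\eta/2)$. If $u$ is subharmonic, then $u\le\av u$. Comparison with a multiple of $|z-\z|^2$ shows that
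\begin{equation}\label{eq:mean}
\av\phi\le\phi+M\quad\text{whenever}\quad \phi\in C^2(\HH)\ \text{ and }\ y^2\Delta\phi\le M.
\end{equation}
The Green function $G(z,\z)=\frac1{2\pi}\log\big|\frac{z-\overline\z}{z-\z}\big|$ equals $y\eta N(z,\z)$, where
$$
N(z,\z)=\frac1\pi\int_0^1\frac{d\tau}{(1-\tau)|z-\z|^2+\tau|z-\overline\z|^2},\quad z\in\HH,\quad\z\in\overline\HH.
$$
For real $\z$ the function $yN(z,\z)$ is the Poisson kernel. The classical theorems of Riesz and Herglotz \cite{AG} therefore take the following form.

\begin{letterlemma}\label{le:riesz}
If $V\ge0$ is superharmonic in $\HH$ and $V\not\equiv\infty$, then
$$
\frac{V(z)}y=c+\int_{\overline\HH}N(z,\z)\,d\Lambda(\z),\quad z\in\HH,
$$
where $c\ge0$ and $\Lambda$ is a positive measure which coincides with $-\eta\,\Delta V$ in $\HH$.
\end{letterlemma}

We need a few facts about $N$ and about the kernels
$$
B(z,\z)=\frac1{|z-\z||z-\overline\z|},\qquad \Gamma(z,\z)=\frac1{|z-\z||z-\overline\z|^2}.
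$$

\begin{lemma}\label{le:kernel}
For $z\in\HH$ and $\z\in\overline\HH$ we have
\begin{equation}\label{eq:N}
|z-\overline\z|^{-2}\le\pi N(z,\z)\le B(z,\z),\qquad|\nabla_zN(z,\z)|\le\frac4\pi\Gamma(z,\z),\qquad y\Gamma\le B,
\end{equation}
and
\begin{equation}\label{eq:composition}
\int_\HH\frac{y^2\Gamma(z,\z)+y^{1/2}B(z,\z)}{|z+i|^3}\,dm(z)\lesssim\frac1{|\z+i|^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:avGamma}
\av{\Im(\cdot)\,\Gamma(z,\cdot)}(\z)\lesssim\frac\eta{|z-\overline\z|^3},\quad z,\z\in\HH.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=|z-\z|$, $b=|z-\overline\z|$ and $D_\tau=(1-\tau)a^2+\tau b^2$, and note that $a\le b$ and $y\le b$. The logarithmic mean of $a^2$ and $b^2$ lies between $ab$ and $b^2$, which gives the bounds for $N$. Since $|\nabla_zD_\tau|\le2D_\tau^{1/2}$ and $\int_0^1D_\tau^{-3/2}d\tau=\frac2{ab(a+b)}$, the gradient bound follows too.

Let $d=|\z+i|\ge1$. Where $a\le d/2$ we have $|z+i|\ge d/2$, so the integrand in \eqref{eq:composition} is $\lesssim d^{-3}(a^{-1}+a^{-3/2})$. Where $a>d/2$ we have $a\gtrsim d+|z+i|$. As $y\le|z+i|$, the integrand there is
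$$
\lesssim(d+|z+i|)^{-3}|z+i|^{-1}+d^{-2}|z+i|^{-5/2}.
$$
Both regions contribute $O(d^{-2})$.

Finally, if $\z'\in D(\z,\eta/2)$, then $\Im\z'\asymp\eta$ and $|z-\overline{\z'}|\asymp b$. The mean of $|z-\z'|^{-1}$ over this disc is $\lesssim(a+\eta)^{-1}\asymp b^{-1}$, and \eqref{eq:avGamma} follows.
\end{proof}

We call $u$ \emph{elementary} if it is the sum of a harmonic function in $\HH$ and finitely many terms $c_a\log|z-a|$ with $a\in\HH$ and $c_a\ge0$. With a function $v$ we associate the vector field
$$
J_v=y\nabla v-v\nabla y=y^2\nabla(v/y),
$$
whose divergence is $y\Delta v$. The estimate we need is the following one. It would be false with $y|\nabla v|+v$ in place of $|J_v|$, as $v=y$ shows.

\begin{lemma}\label{le:main}
Let $\phi\in C^2(\HH)$ satisfy $0\le y^2\Delta\phi\le M$, and let $u\le\phi$ be elementary. Put $v=\phi-u$ and $\mu=\Delta u$. Then
\begin{equation}\label{eq:main}
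\eta\int_\HH\frac{|J_v(z)|\,dm(z)+y^2\,d\mu(z)}{|z-\overline\z|^3}\lesssim\av v(\z)+M,\quad\z\in\HH.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side varies only by a bounded factor when $\z$ moves in $D(\z,\eta/2)$. It is therefore enough to prove \eqref{eq:main} with $v(\z)$ in place of $\av v(\z)$. By translation and dilation we may take $\z=i$. Split $\HH$ into
$$
R_1=\{y\ge1\}\quad\text{and}\quad R_j=\{2^{1-j}\le y<2^{2-j}\},\quad j\ge2.
$$
Fix $j$ and put $t=2^{-j}$. The function $V(z)=v(z+it)+M\log(1+y/t)$ is non-negative and superharmonic in $\HH$. Let $c$ and $\Lambda$ be given by Lemma~\ref{le:riesz}, and write $W=V/y$. Evaluating $W$ at $i(1-t)$ and using the lower bound in \eqref{eq:N}, we get
\begin{equation}\label{eq:mass}
c+\int_{\overline\HH}\frac{d\Lambda(\xi)}{|\xi+i|^2}\lesssim v(i)+jM.
\end{equation}

For $z\in R_j$ put $z'=z-it$ and $y'=y-t$. Then $y'\ge t$, $y'\ge y/2$ and $|z+i|\ge|z'+i|$. Since $v(z)/y=(1-t/y)W(z')-My^{-1}\log(y/t)$, we have
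$$
|J_v(z)|\le2y'^2|\nabla W(z')|+tW(z')+M\left(1+\log\frac yt\right).
$$
Hence, by \eqref{eq:N}, for almost every $z\in R_j$,
$$
|J_v(z)|\lesssim\int_{\overline\HH}\big(y'^2\Gamma(z',\xi)+tB(z',\xi)\big)\,d\Lambda(\xi)+tc+M\left(1+\log\frac yt\right).
$$
If $j=1$, then $y'\ge\frac12$, and so $tB\lesssim y'^{1/2}B$. If $j\ge2$, then $y'\asymp t$, and so $y'^2\Gamma+tB\lesssim t^{1/2}y'^{1/2}B$. In both cases $\int_{R_j}(1+\log(y/t))|z+i|^{-3}dm\lesssim t$. Thus \eqref{eq:composition} and \eqref{eq:mass} give
$$
\int_{R_j}\frac{|J_v|\,dm}{|z+i|^3}\lesssim2^{-j/2}(v(i)+jM).
$$
Further, $\Lambda(\{z'\})\ge y'\mu(\{z\})$ and $y/|z+i|\le4t$ for $z\in R_j$. Hence \eqref{eq:mass} also gives
$$
\int_{R_j}\frac{y^2\,d\mu}{|z+i|^3}\lesssim2^{-j}(v(i)+jM).
$$
Summation over $j$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{s3}

We begin with the three steps leading to Theorem~\ref{th:pointwise}. The first one moves a small fixed fraction of the Laplacian from one half of the majorant to the other.

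\begin{lemma}\label{le:step}
There are absolute constants $\e_0,C_0>0$ with the following property. Let $\phi,\psi\in C^2(\HH)$ satisfy $0\le y^2\Delta\phi\le M$ and $|\Delta\psi|\le\e_0\Delta\phi$, and let $u\le\phi$ be elementary. Then $u=u_++u_-$, where $u_\pm$ are elementary and
$$
u_\pm\le\frac\phi2\pm\psi+C_0M.
$$
\end{lemma}

\begin{proof}
Put $v=\phi-u$, $\mu=\Delta u$ and
$$
\Omega(\z)=\frac4\pi\,\eta\int_\HH\Gamma(z,\z)|J_v(z)|\,dm(z).
$$
By \eqref{eq:avGamma} and Lemma~\ref{le:main}, there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{eq:Omega}
\av\Omega\le C_1(\av v+M).
\end{equation}
In particular, $\Omega$ is locally integrable. We take $\e_0=1/(2C_1)$.

Let $P\in C_c^\infty(\HH)$ be real. The function $Q=|P|/y$ is Lipschitz with compact support, $\nabla v$ is locally integrable, and $\Delta v=\Delta\phi\,dm-\mu$. Integration by parts gives
$$
\int|P|\Delta\phi\,dm-\int|P|\,d\mu=-\int\nabla v\cdot\nabla(yQ)\,dm=-\int J_v\cdot\nabla Q\,dm.
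$$
Now $|\nabla Q|=|\nabla(P/y)|$ almost everywhere, and $P(z)/y=-\int\eta N(z,\z)\Delta P(\z)\,dm(\z)$ by Green's formula. Therefore \eqref{eq:N} and Tonelli's theorem yield
\begin{equation}\label{eq:L1}
\int|P|\Delta\phi\,dm\le\int|P|\,d\mu+\int|\Delta P|\,\Omega\,dm.
\end{equation}

By \eqref{eq:L1}, the functional $(P,\Delta P)\mapsto\e_0^{-1}\int P\Delta\psi\,dm$ is well defined and has norm at most one on a subspace of $L^1(\mu)\oplus_1L^1(\Omega\,dm)$. The Hahn--Banach theorem provides real functions $\theta$ and $w$, with $|\theta|\le1$ and $|w|\le\Omega$, such that
$$
\Delta(\psi-\e_0w)=\e_0\theta\mu
$$
in the sense of distributions. The functions $\frac u2\pm(\psi-\e_0w)$ have the non-negative Laplacians $(\frac12\pm\e_0\theta)\mu$. By Weyl's lemma they agree almost everywhere with elementary functions $u_\pm$, and $u_++u_-=u$. Finally, \eqref{eq:Omega} and \eqref{eq:mean} give
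$$
u_\pm\le\av{u_\pm}\le\Big\langle\frac\phi2\pm\psi\Big\rangle-\frac{\av v}2+\e_0\av\Omega\le\frac\phi2\pm\psi+\frac32M.\qedhere
$$
\end{proof}

Iteration of this lemma gives the subharmonic version of Theorem~\ref{th:pointwise}, with a margin that will pay for the rounding.

\begin{proposition}\label{pr:split}
Let $\phi_1,\phi_2\in C^2(\HH)$ and $\phi=\phi_1+\phi_2$ satisfy $0\le y^2\Delta\phi\le M$ and $L^{-1}\Delta\phi_1\le\Delta\phi_2\le L\Delta\phi_1$ with $\Delta\phi_j\ge0$. Let $u\le\phi$ be elementary, and put $v=\phi-u$. Then $u=u_1+u_2$, where $u_1$ and $u_2$ are elementary and
$$
u_j\le\phi_j-\delta v+C,\quad j=1,2.
$$
Here $\delta=\delta(L)>0$ and $C=C(M,L)$.
\end{proposition}

\begin{proof}
Put $\chi=\phi_1-\phi_2$ and $\lambda=\frac{L-1}{L+1}$, so that $|\Delta\chi|\le\lambda\Delta\phi$. For $|t|\le1$ we have
$$
(1-\lambda)|\Delta\chi|\le\Delta(\phi+t\chi)\le2My^{-2}.
$$
Fix $n\in\N$ with $\frac1{2n}\le\e_0(1-\lambda)$, and apply Lemma~\ref{le:step} with $\psi=\frac\chi{2n}$. We find that, if $|t|\le1$, $b\in\RR$ and $U\le\phi+t\chi+b$ is elementary, then
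\begin{equation}\label{eq:walk}
U=\frac{U_++U_-}2,\qquad U_\pm\le\phi+\left(t\pm\frac1n\right)\chi+b+4C_0M,
\end{equation}
with $U_\pm$ elementary.

Let $S_k$ be the symmetric random walk which starts at $0$, has steps $\pm\frac1n$, and is stopped on reaching $\pm(1+\frac1n)$. Start from $U_0=u$ and use \eqref{eq:walk} at each step until the walk is stopped. After $k$ steps this produces a random elementary function $U_k$, taking finitely many values, such that
$$
u=\EE U_k,\qquad U_k\le\phi+S_k\chi+4kC_0M.
$$
The walk is stopped almost surely. Hence we may fix $k=k(L)$ such that $\tau=\EE|S_k|>1$. Since $S_k$ is symmetric, the elementary functions
$$
\widetilde u_\pm=\EE\left(\frac{1\pm\operatorname{sgn}S_k}2\,U_k\right)
$$
have sum $u$ and satisfy $\widetilde u_\pm\le\frac12(\phi\pm\tau\chi)+2kC_0M$. Put $\delta=\frac12(1-\frac1\tau)$ and
$$
u_1=\frac{\widetilde u_+}\tau+\delta u,\qquad u_2=\frac{\widetilde u_-}\tau+\delta u.
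$$
Then $u_1+u_2=u$. As $u=\phi-v$, we obtain $u_1\le\frac12(\phi+\chi)-\delta v+C$ and $u_2\le\frac12(\phi-\chi)-\delta v+C$, as required.
\end{proof}

The third step is the rounding. The points of the finite sequence $Z$ below may be repeated.

\begin{lemma}\label{le:round}
Let $Z$ be a finite sequence in $\HH$, let $0\le\theta_a\le1$ for $a\in Z$, and let $n\in\N$. Then there are $\beta_a\in\{0,1\}$ such that $w=\sum_{a\in Z}(\beta_a-\theta_a)G(a,\cdot)$ satisfies
$$
|\av w(\z)|\lesssim\frac\eta n\sum_{a\in Z}\frac{(\Im a)^2}{|a-\overline\z|^3}+n^2,\quad\z\in\HH,
$$
with an absolute constant.
\end{lemma}

\begin{proof}
For a half-open dyadic interval $I\subset\RR$, let $I^*$ be its parent, $S_I=I\times(0,|I|]$ and $T_I=I\times(|I|/2,|I|]$, and let $z_I$ be the center of $T_I$. Partition each $T_I$ into $n^2$ congruent rectangles $Q$, with centers $z_Q$. Put $e_a=(\beta_a-\theta_a)\Im a$ and $e(E)=\sum_{a\in E}e_a$. We claim that the $\beta_a$ can be chosen so that
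\begin{equation}\label{eq:discrepancy}
|e(Q)|\le|I|\quad\text{for }Q\subset T_I,\qquad\text{and}\qquad|e(S_I)|\le n^2|I|.
\end{equation}
Indeed, switch the numbers $\beta_a$, $a\in Q$, from $0$ to $1$ one at a time. Then $e(Q)$ passes from a non-positive to a non-negative value in steps of size at most $|I|$. So we may place $e(Q)$ in $[0,|I|]$ or in $[-|I|,0]$, whichever we prefer. Now proceed from small intervals, for which $S_I$ contains no point of $Z$, to larger ones. If $I_1$ and $I_2$ are the halves of $I$, then $|e(S_{I_1})+e(S_{I_2})|\le n^2|I|$ by induction. Give every $e(Q)$ with $Q\subset T_I$ the sign opposite to that of this sum. Then \eqref{eq:discrepancy} holds for $I$.

Fix $\z$, and put $F(z)=\av{\Im(\cdot)N(z,\cdot)}(\z)$, so that $\av w(\z)=\sum_ae_aF(a)$. By Lemma~\ref{le:kernel}, $|\nabla F(z)|\lesssim\eta|z-\overline\z|^{-3}$, and $F(z)\to0$ as $|z|\to\infty$. Telescoping along the ancestors of each point gives
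\begin{align*}
\sum_ae_aF(a)&=\sum_Q\sum_{a\in Q}e_a\big(F(a)-F(z_Q)\big)+\sum_I\sum_{Q\subset T_I}e(Q)\big(F(z_Q)-F(z_I)\big)\\
&\quad+\sum_Ie(S_I)\big(F(z_I)-F(z_{I^*})\big).
\end{align*}
The quantity $|z-\overline\z|$ is comparable to $|z_I-\overline\z|$ on the convex hull of $T_I\cup T_{I^*}$. Since $|e_a|\le\Im a$ and $|a-z_Q|\lesssim n^{-1}\Im a$, the first sum is dominated by the first term in the assertion. By \eqref{eq:discrepancy}, the other two sums are
$$
\lesssim n^2\sum_I\frac{\eta|I|^2}{|z_I-\overline\z|^3}\lesssim n^2\int_\HH\frac{\eta\,dm(z)}{|z-\overline\z|^3}\lesssim n^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pointwise}]
We may assume that $f\not\equiv0$. For $0<\rho<1$ the dilates $f(\rho z)$ and $\phi_j(\rho z)$ satisfy the hypotheses with the same $M$ and $L$. If the theorem holds for them, then the factors form normal families as $\rho\to1$, and a limit gives the result for $f$. So we may assume that $f$ has finitely many zeros. A M\"obius map turns $(1-|z|^2)^2\Delta$ into $4y^2\Delta$ and transfers the problem to $\HH$. There $u=\log|f|$ is elementary, and $\phi=\phi_1+\phi_2$ satisfies $0\le y^2\Delta\phi\le M$.

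Let $v=\phi-u$, and let $u_1$, $u_2$ and $\delta$ be as in Proposition~\ref{pr:split}. Let $Z$ be the zero sequence of $f$, with multiplicities. Since $0\le\Delta u_1\le\Delta u$, the measure $\Delta u_1$ has the form $2\pi\sum_{a\in Z}\theta_a\delta_a$, where $0\le\theta_a\le1$ and $\delta_a$ is the point mass at $a$. Let $\beta_a$ and $w$ be given by Lemma~\ref{le:round}. By Lemma~\ref{le:main},
$$
|\av w|\lesssim\frac1n(\av v+M)+n^2.
$$
Thus we can fix $n=n(L)$ such that $2\pi|\av w|\le\delta\av v+C(M,L)$.

Now $\Delta(u_1-2\pi w)=2\pi\sum_a\beta_a\delta_a$. Hence $u_1-2\pi w=\log|f_1|$ for an analytic $f_1$ whose zeros form a subsequence of $Z$. The function $f_2=f/f_1$ is analytic, and $\log|f_2|=u_2+2\pi w$. Consequently, by \eqref{eq:mean},
$$
\log|f_j|\le\av{u_j}+2\pi|\av w|\le\av{\phi_j}+C(M,L)\le\phi_j+C(M,L),\quad j=1,2.\qedhere
$$
\end{proof}

We turn to Theorem~\ref{th:bergman}. The facts on doubling weights that we use are collected in the next lemma; see \cite[Lemma~2.1]{Pel} and its proof. Here $\om_x=\int_0^1r^x\om(r)\,dr$.

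\begin{letterlemma}\label{le:doubling}
A radial weight $\om$ belongs to $\DD$ if and only if $\om_x\lesssim\om_{2x}$ for $x\ge1$. In that case $\om_x\asymp\omg(1-\frac1x)$ for $x\ge1$, and for each sufficiently large $\lambda$,
$$
\int_\D\left|\frac{1-a}{1-az}\right|^\lambda\om(z)\,dA(z)\asymp(1-a)\,\omg(a),\quad0\le a<1.
$$
\end{letterlemma}

Since $M_p(r,f)$ increases with $r$, we have $\|f\|^p_{A^p_\om}\asymp\int_0^1M_p^p(r,f)\om(r)\,dr$, and weights with comparable tails induce the same Bergman spaces. Note also that $\sigma\in\DD$ when $\om,\nu\in\DD$.

Suppose that $\om,\nu\in\DD$ satisfy \eqref{eq:comparable}. For $K>1$ choose $0=r_0<r_1<\cdots$ with $\sig(r_k)=K^{-k}\sig(0)$, and put
$$
a_k=\omg(r_k),\qquad b_k=\nug(r_k),\qquad c_k=\sig(r_k)=a_k^{s/p}b_k^{s/q}.
$$
By the doubling of $\sig$ and by \eqref{eq:comparable}, we can fix $K$ so large that
\begin{equation}\label{eq:rk}
1-r_{k+1}\le\frac{1-r_k}2,\qquad4\le\frac{a_k}{a_{k+1}}\le K^{p/s},\qquad4\le\frac{b_k}{b_{k+1}}\le K^{q/s}.
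\end{equation}
The monotonicity of the integral means then gives
\begin{equation}\label{eq:discrete}
\begin{gathered}
\|g\|^p_{A^p_\om}\asymp\sum_ka_kM_p^p(r_k,g),\qquad\|h\|^q_{A^q_\nu}\asymp\sum_kb_kM_q^q(r_k,h),\\
\|f\|^s_{A^s_\sigma}\asymp\sum_kc_kM_s^s(r_k,f).
\end{gathered}
\end{equation}
These formulas allow us to construct the majorants required by Theorem~\ref{th:pointwise}.

\begin{proposition}\label{pr:majorants}
Let $0<p,q<\infty$, and let $\om,\nu\in\DD$ satisfy \eqref{eq:comparable}. For each non-zero $f\in A^s_\sigma$ there are $\phi_1$ and $\phi_2$, satisfying \eqref{eq:curv} with constants independent of $f$, such that $|f|\lesssim e^{\phi_1+\phi_2}$ and
$$
\|e^{\phi_1}\|^p_{L^p_\om}+\|e^{\phi_2}\|^q_{L^q_\nu}\lesssim\|f\|^s_{A^s_\sigma}.
$$
\end{proposition}

\begin{proof}
Let $E_j=\{r_j\le|z|<r_{j+1}\}$ and
$$
\Theta_k(z)=\frac{1-r_k}{1-r_k|z|^2}\in(0,1].
$$
By \eqref{eq:rk}, for $z\in E_j$ we have $\Theta_j(z)\ge\frac13$ and
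\begin{equation}\label{eq:Theta}
1-\Theta_k(z)\le2^{1+k-j}\quad\text{if }k\le j,\qquad\Theta_k(z)\le2^{1+j-k}\quad\text{if }k>j.
\end{equation}
Moreover,
\begin{equation}\label{eq:logTheta}
|\nabla\log\Theta_k|\le\frac2{1-r_k|z|^2},\qquad0\le\Delta\log\Theta_k\le\frac4{(1-r_k|z|^2)^2}.
\end{equation}
Thus $0\le\Delta\Theta_k\le8(1-r_k)(1-r_k|z|^2)^{-3}$, and summing two geometric series we get $\sum_k\Delta\Theta_k\lesssim(1-|z|^2)^{-2}$. Put
$$
\psi_1=\frac1p\sum_{k\ge1}\Theta_k\log\frac{a_{k-1}}{2a_k},\qquad\psi_2=\frac1q\sum_{k\ge1}\Theta_k\log\frac{b_{k-1}}{2b_k}.
$$
By \eqref{eq:rk} the logarithms are comparable to one. Hence $\Delta\psi_1\asymp\Delta\psi_2\asymp\sum_k\Delta\Theta_k$, and \eqref{eq:Theta} gives
\begin{equation}\label{eq:psi}
e^{p\psi_1}\asymp\frac{2^{-j}}{a_j},\qquad e^{q\psi_2}\asymp\frac{2^{-j}}{b_j},\qquad e^{s(\psi_1+\psi_2)}\asymp\frac{2^{-j}}{c_j}\qquad\text{on }E_j.
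\end{equation}

Next, let $O_k$ be the Herglotz integral of $|f(r_{k+2}e^{it})|^{s/2}$. Then $\Re O_k>0$, so the Schwarz lemma gives
\begin{equation}\label{eq:Ok}
\big|\nabla\log|O_k|\big|\le\frac2{1-|z|^2}.
\end{equation}
We also have $\|O_k\|_{H^2}^2\le2M_s^s(r_{k+2},f)$. If $|z|\le r_{k+1}$, then $|z/r_{k+2}-z|\le\frac12(1-|z|)$. Subharmonicity and Harnack's inequality therefore yield
\begin{equation}\label{eq:harnack}
|f(z)|^{s/2}\le\Re O_k(z/r_{k+2})\le3|O_k(z)|,\quad|z|\le r_{k+1}.
\end{equation}
Define
$$
\Psi=\sum_{k\ge0}2^kc_k\Theta_k^2|O_k|^2=\sum_{k\ge0}e^{\ell_k}.
$$
By \eqref{eq:discrete} and \eqref{eq:Theta} the series converges locally uniformly. So do its first and second derivatives, because those of $\ell_k$ are locally bounded uniformly in $k$. With $\pi_k=e^{\ell_k}/\Psi$ we have
\begin{equation}\label{eq:variance}
\Delta\log\Psi=\sum_k\pi_k\Delta\ell_k+\sum_k\pi_k|\nabla\ell_k|^2-\Big|\sum_k\pi_k\nabla\ell_k\Big|^2.
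\end{equation}
Hence $0\le\Delta\log\Psi\lesssim(1-|z|^2)^{-2}$ by \eqref{eq:logTheta} and \eqref{eq:Ok}. It follows that
$$
\phi_1=\frac1p\log\Psi+\psi_1,\qquad\phi_2=\frac1q\log\Psi+\psi_2
$$
satisfy \eqref{eq:curv}. On $E_j$ we have $\Psi\gtrsim2^jc_j|f|^s$ by \eqref{eq:harnack}, so $|f|\lesssim e^{\phi_1+\phi_2}$ by \eqref{eq:psi}. Finally, \eqref{eq:psi}, \eqref{eq:Theta} and \eqref{eq:discrete} give
\begin{align*}
\int_\D e^{p\phi_1}\om\,dA&\lesssim\sum_j2^{-j}\sup_{r_j\le r<r_{j+1}}M_1(r,\Psi)\\
&\lesssim\sum_kc_kM_s^s(r_{k+2},f)\sum_j2^{k-j}\min\{1,4^{1+j-k}\}\lesssim\|f\|^s_{A^s_\sigma}.
\end{align*}
The estimate for $\phi_2$ is identical.
\end{proof}

The next result shows that \eqref{eq:comparable} is necessary. In its proof and in that of Theorem~\ref{th:bergman} we use that inclusions between the spaces involved are automatically continuous, by the closed graph theorem and the uniform boundedness principle for $F$-spaces.

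\begin{proposition}\label{pr:necessity}
Let $0<p,q<\infty$ and $\om,\nu\in\DD$. If $A^p_\om\cdot A^q_\nu\subset A^s_\sigma$, then \eqref{eq:comparable} holds.
\end{proposition}

\begin{proof}
We have $\|gh\|_{A^s_\sigma}\lesssim\|g\|_{A^p_\om}\|h\|_{A^q_\nu}$. It suffices to show that $\omg(r)\lesssim\omg(t)$ whenever $r\le t$ and $\nug(r)\le2\nug(t)$. Indeed, a general interval $[r,t]$ is a union of at most $1+\log_2(\nug(r)/\nug(t))$ intervals of this kind. This gives the first inequality in \eqref{eq:comparable}, and the second follows by symmetry.

Let $K\ge2$ exceed the doubling constant of $\omg$, and let $n$ be the largest integer with $K^{-n}\omg(r)\ge\omg(t)$. We must bound $n$, so assume that $n\ge2$. Choose $r=\rho_0<\dots<\rho_n\le t$ with $\omg(\rho_k)=K^{-k}\omg(r)$. Then $1-\rho_{k+1}\le\frac12(1-\rho_k)$, so $\rho_1\ge\frac12$ and the integers $m_k=\lfloor(1-\rho_k)^{-1}\rfloor$ satisfy $m_{k+1}\ge2m_k$. With $d_k=\omg(\rho_k)^{-1/p}$ and independent random signs, put
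$$
g(z)=\sum_{k=1}^{n-1}\pm d_kz^{m_k},\qquad h(z)=z^{m_1}.
$$
The numbers $d_k$ grow geometrically and $(m_k)$ is lacunary. Treating separately the terms with $|z|^{m_k}\ge\frac12$ and the remaining ones, we get $|g(z)|\lesssim\max_kd_k|z|^{m_k/2}$. Hence Lemma~\ref{le:doubling} yields
$$
\|g\|^p_{A^p_\om}\lesssim n,\qquad\|h\|^q_{A^q_\nu}\lesssim\nug(r).
$$
On the other hand, Khinchine's inequality gives $\EE|g(z)h(z)|^s\gtrsim d_k^s$ for $|z|\ge\rho_k$ and $1\le k\le n-1$. Since $\sig(\rho_{k+1})\le K^{-s/p}\sig(\rho_k)$, we obtain
$$
\EE\|gh\|^s_{A^s_\sigma}\gtrsim\sum_{k=1}^{n-1}d_k^s\,\sig(\rho_k)=\sum_{k=1}^{n-1}\nug(\rho_k)^{s/q}\gtrsim(n-1)\,\nug(r)^{s/q}.
$$
Thus $n-1\lesssim n^{s/p}$. As $s<p$, the number $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bergman}]
Assume (iv). H\"older's inequality, applied on circles and then in \eqref{eq:discrete}, gives $\|gh\|_{A^s_\sigma}\lesssim\|g\|_{A^p_\om}\|h\|_{A^q_\nu}$. Conversely, by Proposition~\ref{pr:majorants} and Theorem~\ref{th:pointwise}, each $f\in A^s_\sigma$ is a product $gh$ with $\|g\|_{A^p_\om}^p+\|h\|_{A^q_\nu}^q\lesssim\|f\|^s_{A^s_\sigma}$. Hence (i) holds. Obviously (i) implies (ii), and (iii) implies (iv) by Proposition~\ref{pr:necessity}.

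It remains to deduce (iii) from (ii). Put $\|f\|_*=\sup_r\sig(r)^{1/s}M_s(r,f)$. Since $\omg(r)M_p^p(r,g)\lesssim\|g\|^p_{A^p_\om}$, and likewise for $h$, H\"older's inequality shows that $\|\cdot\|_*$ is finite on $A^p_\om\odot A^q_\nu$. Therefore (ii) gives
\begin{equation}\label{eq:sandwich}
\|gh\|_*\lesssim\|gh\|_{A^{p_0}_\varrho}\lesssim\|g\|_{A^p_\om}\|h\|_{A^q_\nu}.
\end{equation}
Take $g=h=z^n$. By Lemma~\ref{le:doubling}, both ends of \eqref{eq:sandwich} are comparable to $\sig(1-\frac1n)^{1/s}$. Hence $\varrho_{2np_0+1}\asymp\sig(1-\frac1n)^{p_0/s}$, and the same lemma shows that $\varrho\in\DD$ and $\widehat\varrho^{\,1/p_0}\asymp\sig^{\,1/s}$. Next take $g=h=(\frac{1-a}{1-az})^\lambda$ with $\lambda$ large. Now both ends of \eqref{eq:sandwich} are comparable to $((1-a)\sig(a))^{1/s}$, while the middle term is comparable to $((1-a)\widehat\varrho(a))^{1/p_0}$. Letting $a\to1$ we see that $p_0=s$. Thus $\widehat\varrho\asymp\sig$ and $A^{p_0}_\varrho=A^s_\sigma$, which gives (iii).
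\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hankel}]
By Theorem~\ref{th:bergman}(i), $\|H_b\|$ is dominated by the norm of the functional. Conversely, let $f\in H^\infty$, and write $f=gh$ with $\|g\|_{A^p_\om}\|h\|_{A^q_\nu}\lesssim\|f\|_{A^s_\sigma}$. The dilates $g_\rho(z)=g(\rho z)$ and $h_\rho$ are bounded, and their norms do not exceed those of $g$ and $h$. Hence
$$
\left|\int_\D f\overline b\,dA\right|=\lim_{\rho\to1}|H_b(g_\rho,h_\rho)|\lesssim\|H_b\|\,\|f\|_{A^s_\sigma}.
$$
For $s\ge1$ the last assertion follows by extending the functional to $L^s_\sigma$.
\end{proof}

\section{Factorization in lattices, and an example}\label{s4}

We first show how Theorem~\ref{th:pointwise} applies to general lattices.

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
The inclusion $X_A\cdot Y_A\subset(X\cdot Y)_A$ is trivial. Let $f=FG$ be analytic and non-zero, with $F\in X$ and $G\in Y$. Let $T_1$ and $T_2$ be the operators \eqref{eq:T} for $X$ and $Y$, and put $\phi_1=\log T_1F$ and $\phi_2=\log T_2G$. With the parameters of $T_1$,
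$$
\gamma\phi_1(z)=\e\log\frac1{1-|z|^2}+\log\int_\D\frac{d\tau(\z)}{|1-\overline\z z|^{2+\beta}},\qquad d\tau=(1-|\z|^2)^{\beta+\e}|F|^\gamma dA.
$$
The measure $\tau$ is finite, because $T_1F$ is finite almost everywhere. The functions $z\mapsto\log|1-\overline\z z|$ are harmonic, with gradients bounded by $(1-|z|)^{-1}$. The integral version of \eqref{eq:variance} therefore gives
$$
4\e\le\gamma(1-|z|^2)^2\Delta\phi_1\le4\e+4(2+\beta)^2.
$$
The same reasoning applies to $\phi_2$, and so \eqref{eq:curv} holds.

By Jensen's inequality, the mean of $\log|F|$ over $D(z,\frac{1-|z|}2)$ is at most $\phi_1(z)+C$, and similarly for $G$. As $\log|f|$ is subharmonic, $|f|\lesssim e^{\phi_1+\phi_2}$. Theorem~\ref{th:pointwise} now gives $f=gh$ with $|g|\lesssim T_1F$ and $|h|\lesssim T_2G$. Hence $\|g\|_X\|h\|_Y\lesssim\|F\|_X\|G\|_Y$.
\end{proof}

For $0<p,q\le\infty$ and $\alpha>0$, let $H(p,q,\alpha)$ be the space of $f\in\Hol(\D)$ such that $(1-r)^\alpha M_p(r,f)$ belongs to $L^q(\frac{dr}{1-r})$. Further, call an almost everywhere positive weight $w$, not necessarily radial, admissible if the maximal Bergman projection
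$$
P^+_\beta F(z)=\int_\D\frac{(1-|\z|^2)^\beta}{|1-\overline\z z|^{2+\beta}}|F(\z)|\,dA(\z)
$$
is bounded on $L^t((1-|z|^2)^{-\delta}w\,dA)$ for some $\beta>-1$, $t>1$ and $\delta>0$. By \cite{Bek} this is a B\'ekoll\'e--Bonami condition on $(1-|z|^2)^{-\delta}w$.

\begin{corollary}\label{cor:examples}
The following identities hold, with control of the norms of the factors.
\begin{itemize}
\item[\rm(i)] If $0<p_j,q_j\le\infty$, $\alpha_j>0$, $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$, then
$$
H(p_1,q_1,\alpha_1)\cdot H(p_2,q_2,\alpha_2)=H(p,q,\alpha_1+\alpha_2).
$$
\item[\rm(ii)] If $0<p,q<\infty$, the weights $w_1$ and $w_2$ are admissible, and $w=w_1^{s/p}w_2^{s/q}$, then $A^p_{w_1}\cdot A^q_{w_2}=A^s_w$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We first check that the lattice defining $H(p,q,\alpha)$ is regular. Take $\gamma=\min\{1,p,q\}$, $0<\e<\alpha\gamma$ and $\beta>\alpha\gamma$, and write $\Phi_F(r)=((1-r)^\alpha M_p(r,F))^\gamma$. Minkowski's inequality gives
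$$
\Phi_{TF}(r)\lesssim\int_0^1k\left(\frac{1-r}{1-\rho}\right)\Phi_F(\rho)\,\frac{d\rho}{1-\rho},\qquad k(x)=x^{\alpha\gamma-\e}\min\{1,x^{-1-\beta}\}.
$$
Since $k\in L^1(\frac{dx}x)$, Young's inequality in $L^{q/\gamma}$ shows that $T$ is bounded. The corresponding identity for the lattices follows from H\"older's inequality and from the splitting $|F|=F_1F_2$, where
$$
F_j=\left(\frac{|F|}{M_p(r,F)}\right)^{p/p_j}\big((1-r)^{\alpha_1+\alpha_2}M_p(r,F)\big)^{q/q_j}(1-r)^{-\alpha_j}
$$
and $\infty/\infty$ is read as $\frac12$. Now apply Theorem~\ref{th:lattice}.

(ii) If $w_1$ is admissible, then $L^p_{w_1}$ is regular with $\gamma=p/t$ and $\e=\delta/t$. The same holds for $w_2$, and $L^p_{w_1}\cdot L^q_{w_2}=L^s_w$.
\end{proof}

We close by showing that the second hypothesis in \eqref{eq:curv} cannot be dropped.

\begin{proposition}\label{pr:example}
For each $b>0$ there are $\phi_1,\phi_2\in C^2(\HH)$, with $0\le y^2\Delta\phi_j\le1$ and $\phi_1+\phi_2\ge0$, such that the function $1$ has no analytic factorization $f_1f_2$ with $|f_j|\le e^{\phi_j+b}$.
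\end{proposition}

\begin{proof}
For large $R$ put
$$
k_1(y)=\log\frac{1+Ry}{1+y},\qquad k_2(y)=\log\frac{1+y}{1+e^{-R}y},\qquad\Pi(z)=\Re\frac{1+e^{iz}}{1-e^{iz}}.
$$
Then $k_j\ge0$ and $0\le-y^2k_j''\le1$. Also $\Pi\ge\tanh(y/2)$, with equality for $x=\pi$. We have $k_1+k_2\le\log(1+Ry)$ and $k_1+k_2\le R+\log R$. Using the first bound for $y\le R$ and the second for $y>R$, we find an absolute constant $C>0$ such that
$$
\phi_1=-k_1,\qquad\phi_2=(R+\log R)\Pi-k_2+C
$$
satisfy $\phi_1+\phi_2\ge0$.

Suppose that a factorization exists, and put $b'=2b+C$. Then $U=b-\log|f_1|$ is harmonic and
$$
k_1\le U\le b'+(R+\log R)\Pi-k_2.
$$
By averaging over the translations by multiples of $2\pi$ and passing to a limit, we may assume that $U$ is $2\pi$-periodic. As a function of $e^{iz}$, it then extends to a positive harmonic function in $\D$ dominated by $b'+(R+\log R)\Pi$. Herglotz's theorem gives $c\Pi\le U\le c\Pi+b'$ for some $c\ge0$. Letting $y\to\infty$, we get $c\le b'+\log R$. At the point $\pi+iR^{-1/2}$ we thus obtain
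$$
\frac12\log R=k_1(R^{-1/2})\le b'+\frac{b'+\log R}{2\sqrt R},
$$
which is false when $R$ is large.
\end{proof}

\end{document}
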